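\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\Dom{\mathcal D}
\def\K{\mathcal K}
\def\Hs{\mathcal H}
\def\Pp{\mathcal P}
\def\Core{\mathscr S}
\def\W{\mathscr W}
\def\X{\mathscr X}
\def\F{\mathscr F}
\def\Nn{\mathscr N}
\def\eps{\varepsilon}
\def\wsym{{}^w\!\sigma}
\def\wT{{}^wT}
\def\open#1{\mathring{#1}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
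\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Resolvents of elliptic wedge operators]{Resolvents of elliptic wedge operators with stationary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic wedge operators of any order under boundary conditions given by a dilation-invariant bundle of singular functions, whose exponents may vary and branch along the edge. We obtain a semi-Fredholm theorem, sectors of minimal growth, and a complete expansion of the resolvent trace. For the minimal extension these results hold with no hypothesis on the boundary spectrum.
\end{abstract}

\subjclass[2020]{Primary: 58J50; Secondary: 35P05, 58J32, 58J05}
\keywords{Edge singularities, boundary conditions, resolvents, trace asymptotics}
\maketitle

\section{Introduction}

Wedge operators are modeled on the Laplacian of a space that is, near a singular stratum $\Y$, a bundle of cones over $\Y$. Blowing up the stratum gives a compact manifold $\M$ whose boundary fibers over $\Y$ with closed fiber $\Z$. We write $q=\dim\Y$, $n=\dim\Z$, and $d=\dim\M=n+q+1$. An elliptic wedge operator $A$ of order $m>0$ typically has many closed extensions. They differ in the singular terms $x^s\log^kx$ that they admit at the boundary $x=0$, and the exponents $s$, the indicial roots, move with the point of $\Y$.

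Gil, Krainer, and Mendoza \cite{GKM} analyzed the minimal extension under the hypothesis that no indicial root ever meets a certain critical line. They proved that $A_{\min}$ is semi-Fredholm if the normal family is injective on its minimal domain. They also expanded the resolvent trace if the normal family with parameter is bijective there, a requirement that already fails for the Laplacian on a manifold with boundary. The trace asymptotics of other realizations were left open.

In this paper we extend these results in two directions. First, we replace the minimal domain by the domain $\Dom$ of a \emph{stationary boundary condition} (Definition~\ref{BC}). If $A$ and its normal family are elliptic with parameter in a sector $\Lambda$, we show that $\Lambda$ is a sector of minimal growth for $A_\Dom$, and that for $\ell>d/m$ and $\varphi\in C^\infty(\M;\End E)$,
\begin{equation}\label{Expansion}
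\Tr\bigl(\varphi(A_\Dom-\lambda)^{-\ell}\bigr)\sim
\sum_{j=0}^\infty\alpha_j\lambda^{\frac{d-j}m-\ell}
+\sum_{j=0}^\infty\alpha_j'\lambda^{\frac{q-j}m-\ell}\log\lambda
\end{equation}
as $|\lambda|\to\infty$ in $\Lambda$. The order is arbitrary, $A$ need not be symmetric, and the indicial roots may vary and change multiplicity. Examples include Friedrichs extensions of every even order under a Hardy inequality, and Neumann-type conditions with variable exponents. Second, we prove that the hypothesis on the critical line can be dropped, both from the semi-Fredholm statement and from the resolvent expansion for $A_{\min}$.

For cone operators ($q=0$), trace expansions for general domains are due to Gil, Krainer, and Mendoza \cite{GKM2,GKM3}, and we borrow the word ``stationary'' from \cite{GKM2}. For $q>0$, Br\"uning and Seeley \cite{BS} treated Friedrichs extensions of second order operators. Mazzeo and Vertman \cite{MV1} and Vertman \cite{Ve} treated the Hodge Laplacian, with Friedrichs and algebraic boundary conditions, when the relevant indicial roots are constant. Hartmann, Lesch, and Vertman \cite{HLV} and Albin and Gell-Redman \cite{AG} obtained expansions for Laplace and Dirac type operators on stratified spaces under Witt conditions. Fredholm theory with variable roots was developed by Krainer and Mendoza for first order problems \cite{KM2} and second order Friedrichs extensions \cite{KM3}. Higher order problems with constant roots are studied in \cite{MV2}. To our knowledge, the expansion in \cite{GKM} has remained the only one for general wedge operators of arbitrary order. We do not treat nonstationary or nonlocal boundary conditions, or strata of higher depth.

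\medskip
Section~\ref{SecOps} introduces the operators and boundary conditions, and Section~\ref{SecSpaces} the function spaces. The main device there is to parametrize the singular part of the domain by a Volterra operator, which avoids Sobolev spaces of variable order. The semi-Fredholm theorems are stated in Section~\ref{SecFred} and the resolvent theorems in Section~\ref{SecRes}. Their proofs rest on Section~\ref{SecInv}, which uses Schulze's scaling of the normal family \cite{Sch} and freezing of coefficients in the manner of Agranovich and Vishik \cite{AV}. In Section~\ref{SecTrace} we prove \eqref{Expansion} by matching an inner and an outer expansion. This takes the place of the singular asymptotics lemma used in \cite{BS}. Section~\ref{SecMin} deals with the minimal extension.

\section{Wedge operators and boundary conditions}\label{SecOps}

\subsection*{Operators and symbols}
We use the terminology of \cite{GKM,Ma}. Fix a collar $[0,2)\times\partial\M$ on which the defining function $x$ is the first coordinate. Over the collar, identify vector bundles with pull-backs from $\partial\M$. Bundles are mostly omitted from the notation. Let $A=x^{-m}P$ with $P\in\Diff^m_e(\M;E,F)$. In a local trivialization over a chart of $\Y$,
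\[
P=\sum_{j+|\nu|\le m}a_{j\nu}(x,y)(x\partial_x)^j(x\partial_y)^\nu ,
\]
where $(x\partial_y)^\nu=x^{|\nu|}\partial_y^\nu$ and $a_{j\nu}$ is a family in $\Diff^{m-j-|\nu|}(\Z)$, smooth up to $x=0$. The operator $A$ is \emph{$w$-elliptic} if its wedge symbol $\wsym(A)$ is invertible on $\wT^*\M\setminus0$. The indicial family and the normal family are
\[
I_y(s)=\sum_ja_{j0}(0,y)s^j,\qquad
A_\wedge(y,\eta)=x^{-m}\sum_{j,\nu}a_{j\nu}(0,y)(x\partial_x)^j(ix\eta)^\nu .
\]
The latter acts on $\Z^\wedge=\R_+\times\Z$. An \emph{indicial root} at $y$ is a number $s$ for which $I_y(s)$ is not invertible.

We work in $H=L^2_b(\M;E)$ and write $\Dom_{\min}$, $\Dom_{\max}$ for the minimal and maximal domains. The space $x^{-\gamma}L^2_b$ of \cite{GKM} reduces to $H$ by conjugation with $x^\gamma$. Then $s=\gamma+i\sigma$, and the critical line $\operatorname{Im}\sigma=\gamma-m$ becomes $\re s=m$.

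\subsection*{Stationary boundary conditions}
Let $V\to\Y$ be a vector bundle of finite rank, possibly zero, and let $G\in C^\infty(\Y;\End V)$. Let
\[
\Phi=\sum_{i=0}^{m-1}x^i\Phi_i,\qquad \Phi_i:C^\infty(\Y;V)\to C^\infty(\partial\M;E),
\]
where locally $\Phi_i=\sum_{|\nu|\le i}\phi_{i\nu}(y,z)\partial_y^\nu$ with smooth coefficients. Set $\Phi_\wedge(y,\eta)=\sum_i\sum_{|\nu|=i}\phi_{i\nu}(y,z)(ix\eta)^\nu$.

\begin{definition}\label{BC}
Let $0<\beta\le m$. We call $(\beta,V,G,\Phi)$ a \emph{stationary boundary condition} for $A$ if the following hold.
\begin{enumerate}[(B1)]
\item For every $y$, no indicial root has real part $\beta$, and $\spec G(y)\subset\{0<\re s<\beta\}$.
\item For every $y$ and $c\in V_y\setminus0$, the function $\Phi_0(y)x^{G(y)}c$ on $\Z^\wedge$ is not identically zero.
\item There is $\beta'>\beta$ such that $P\Phi x^Gc=O(x^{\beta'})$ as $x\to0$ for all $c\in C^\infty(\Y;V)$.
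\end{enumerate}
\end{definition}

Thus the $\Phi x^Gc$ are formal solutions. The boundary condition admits these, together with all terms of size $x^\beta$. To make this precise, fix $\omega\in C_c^\infty[0,1)$ with $\omega=1$ on $[0,\frac12]$ and put
\[
\Core=C_c^\infty(\open\M;E)+\omega(x)\Phi x^GC^\infty(\Y;V).
\]
The domain $\Dom$ consists of those $u\in\Dom_{\max}$ for which there are $u_k\in\Core$ with
\[
u_k\to u\text{ in }H,\qquad Au_k\to Au\text{ in }x^{\beta-m}L^2_b .
\]
The operator $A_\Dom$ is closed. If $\beta=m$, it is simply the closure of $A|_\Core$. The corresponding domain $\Dom_\wedge(y,\eta)$ of the normal family consists of all $u\in L^2_b(\Z^\wedge)$ such that $A_\wedge(y,\eta)u\in L^2_b$ and
\[
\omega\cdot\bigl(u-\Phi_\wedge(y,\eta)x^{G(y)}c\bigr)\in x^\beta L^2_b\quad\text{for some }c\in V_y .
\]

We will use the following consequence of (B1) and (B2):
\begin{equation}\label{Unique}
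\omega\Phi_\wedge(y,\eta)x^{G(y)}c\in x^\beta L^2_b\implies c=0 .
\end{equation}
Indeed, split $c\neq0$ into generalized eigenvectors $c_s$ of $G(y)$, and take $c_s\ne0$ with $\re s$ least. The terms with exponent $s$ add up to $\Phi_0x^Gc_s\ne0$, and $\re s<\beta$.

\begin{example}\label{BasicExamples}
(a) The choice $V=0$, $\beta=m$ is the situation of \cite{GKM}.

(b) Suppose the line $\re s=\beta$ is free of indicial roots. Let $V$ be a smooth bundle of solutions $\sum\phi_{sk}(z)x^s\log^kx$ of $I_y(x\partial_x)u=0$ that is invariant under $x\partial_x$, with $\max(0,\beta-1)<\re s<\beta$. Take $G=x\partial_x$, and let $\Phi$ be evaluation at $x=1$. Then (B3) holds because $P-I_y(x\partial_x)$ gains a factor $x$ on sections that are smooth in $y$. For $m=\beta=1$ this includes every invariant subbundle of the trace bundle of Krainer and Mendoza \cite{KM1,KM2}.

(c) For the Laplacian on a manifold with boundary, conjugated by $x^{1/2}$, take $\beta=2$, $G=\frac12$, and $\Phi=1+xb$ with $b\in\Diff^1(\Y)$. This is the condition $\partial_xu=bu$.
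\end{example}

\section{Spaces}\label{SecSpaces}

Fix a stationary boundary condition, and a number $0<a<\beta$ with $a<\re s$ for all $s\in\spec G(y)$, $y\in\Y$.

\subsection*{Volterra operators}
A \emph{Volterra operator of type $\delta$ and order $N$} acts on sections $w$ that vanish for $x>1$, and locally has the form
\[
(Kw)(x)=\sum_{|\nu|\le N}\int_0^1k_\nu(t,x/t,y,z)\,\bigl((x\partial_y)^\nu w\bigr)(x/t)\,\frac{dt}t,
\]
where $|\partial^\alpha_{x,y,z}k_\nu(t,x,y,z)|\le C_\alpha t^\delta$ for all $\alpha$. The map $w\mapsto w(\cdot/t)$ has norm $t^{-b}$ on $x^bL^2_b$. Differentiating under the integral and using Minkowski's inequality, we see that
\begin{equation}\label{VolterraBound}
K:x^bH_e^{N+r}\to x^bH_e^r\quad\text{is bounded for }b<\delta .
\end{equation}
The norm is controlled by finitely many $C_\alpha$. Put $L=G-x\partial_x$. The solution of $Lg=w$ that vanishes for $x>1$ is
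\[
L^{-1}w=\int_0^1t^Gw(x/t)\,\frac{dt}t .
\]

\begin{lemma}\label{Key}
The operator $\Phi L^{-1}$ is a Volterra operator of order $m-1$ and type greater than $a$. Locally $P\Phi L^{-1}=R+K$, where $R$ is an edge differential operator and $K$ is a Volterra operator of type greater than $\beta$, both of order less than $2m$.
\end{lemma}

\begin{proof}
Near $y_0$, split $V=\bigoplus V_\sigma$ smoothly and $G$-invariantly according to the distinct eigenvalues $\sigma$ of $G(y_0)$. Use frames adapted to this splitting. Given $\epsilon\in(0,\frac12)$, in a small neighborhood the spectrum of $G|_{V_\sigma}$ lies well inside the disc $|s-\sigma|<\epsilon$. By Cauchy's formula, $t^G|_{V_\sigma}$ and all its $y$-derivatives are $O(t^{\re\sigma-\epsilon})$ for $t\le1$. This proves the first claim.

Substituting $x\partial_x=G-L$ repeatedly, we get
\begin{equation}\label{Division}
P\Phi=RL+S,\qquad S=\sum_{|\nu|<2m}s_\nu(x,y,z)(x\partial_y)^\nu .
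\end{equation}
Let $\sum x^iS_i$ be the Taylor series of $S$ at $x=0$, and let $k$ be the least integer with $\re\sigma+k>\beta$. Choose $\epsilon$ so small that $\re\sigma+k-\epsilon>\beta$ and $\re\sigma+k-1+\epsilon<\beta'$.

Let $c$ be a smooth local section of $V_\sigma$. Then $Sx^Gc=P\Phi x^Gc$, so by (B3),
\[
\sum_{i<k}x^iS_ix^Gc=O(x^{\beta'})+O(x^{\re\sigma+k-\epsilon}).
\]
At a fixed $(y,z)$, the $i$th summand is a finite combination of functions $x^s\log^lx$ with $|s-\sigma-i|<\epsilon$. These discs are disjoint, and $\re s$ is smaller than both exponents on the right. Hence every summand vanishes. Setting $x=1$ gives $S_ic=0$ for $i<k$.

It follows that $s_\nu|_{V_\sigma}=O(x^{k-|\nu|})$. On $V_\sigma$, the kernel of $K=SL^{-1}$ and its derivatives are therefore $O(t^{k+\re\sigma-\epsilon})$.
\end{proof}

\subsection*{Spaces with parameter}
For $0<h\le1$, let $\Hs_h^{k,b}$ be $x^bH^k_e(\M)$ with the norm
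\[
\|v\|^2=\sum_{j\le k}\sum_{Q}\Bigl\|\Bigl(\frac x{x+h}\Bigr)^{-b}\Bigl(\frac h{x+h}\Bigr)^jQv\Bigr\|^2_{L^2_b},
\]
where $Q$ runs over a fixed finite set of generators of $\Diff^j_e$. Let $\W_h$ be the space of sections of $V$ over $(0,2)\times\Y$ that vanish for $x>h$ and have finite norm $\|(x/h)^{-\beta}w\|_{H_e^{2m}}$. Put
\[
\X_h=\Hs_h^{m,\beta}\oplus\W_h,\qquad \F_h=\Hs_h^{0,\beta-m},\qquad
\Nn_h=\{g\in\W_h:x\partial_xg\in\W_h\},
\]
the last with the graph norm. Since $\beta\le m$, the inclusion $H\subset\F_h$ is bounded uniformly in $h$. Define
\[
J_h(v,w)=v+\Phi L^{-1}w,\qquad \Gamma_hg=(-\Phi g,Lg).
\]
Then $J_h\Gamma_h=0$, so $\Gamma_h$ records a redundancy in the representation $u=J_hU$. By Lemma~\ref{Key} and \eqref{VolterraBound}, the operators
\begin{equation}\label{Bounded}
J_h:\X_h\to\Hs_h^{m,a},\qquad h^mAJ_h:\X_h\to\F_h,\qquad \Gamma_h:\Nn_h\to\X_h
\end{equation}
are bounded uniformly in $h$.

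The smooth pairs $(v,w)$ with compact support in $x>0$, and with $\supp w\subset\{x<h\}$, are dense in $\X_h$. The map $J_h$ sends them \emph{onto} $\Core$. Indeed, for such $w$ we have $L^{-1}w=x^Gc$ near $x=0$ with $c$ smooth, and $w=L(\omega(x/h)x^Gc)$ produces any given $c$.

\subsection*{Model spaces}
Fix $y_0\in\Y$ and use the variables
\begin{equation}\label{Rescale}
X=x/h,\qquad Y=(y-y_0)/h
\end{equation}
on $\R_+\times\R^q\times\Z$. Up to a common factor $h^{q/2}$ and uniform equivalence, the norms above become norms independent of $h$. We denote the resulting spaces by $\Hs^{k,b}$, $\W$, $\Nn$, $\X$, $\F$. Thus $\Hs^{k,b}$ is defined by the measure $X^{-1}dX\,dY\,dz$, the weight $(X/(1+X))^{b}$, and the vector fields $X\partial_X$, $X\partial_Y$, $\partial_z$, each divided by $1+X$. Omitting the variable $Y$ gives the usual cone spaces $\K^{k,b}$ on $\Z^\wedge$.

In these variables the operators \eqref{Bounded} depend on $h$ only through their coefficients and Volterra kernels, which are evaluated at $(hX,y_0+hY)$. Setting $h=0$ gives the \emph{frozen} operators, which we mark by a superscript $y_0$. After Fourier transform in $Y$, the operators $h^mA$, $\Phi$, and $G$ freeze to $A_\wedge(y_0,\eta)$, $\Phi_\wedge(y_0,\eta)$, and $G(y_0)$. Freezing respects \eqref{Division}. In particular,
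\begin{equation}\label{FrozenFormal}
X^mA_\wedge(y,\eta)\Phi_\wedge(y,\eta)X^{G(y)}=O(X^\delta)\quad\text{for some }\delta>\beta,
\end{equation}
locally uniformly in $(y,\eta)$.

\begin{lemma}\label{FiniteRank}
For $0<\eps<1$ there is an orthogonal projection $\Pi$ in $H$ of rank at most $C\eps^{-C}h^{-d}$ such that $\|(1-\Pi)u\|\le\eps\|u\|_{\Hs_h^{1,a}}$. The analogous statement holds for $\Hs^{1,a}$ and the $L^2_b$-space of the set $\{X\le\varkappa,\ |Y|\le1\}$, $\varkappa\ge1$, with rank at most $C(\varkappa/\eps)^C$.
\end{lemma}

\begin{proof}
The part of $u$ in $x\le\delta h$ has norm $O(\delta^a)\|u\|_{\Hs_h^{1,a}}$. On $x\ge\delta h$, the $\Hs_h^{1,a}$-norm controls $\delta h\|\nabla u\|_{L^2_b}$, where $\nabla$ is the ordinary gradient. Approximate $u$ there by its means over cubes of side $c\eps\delta h$ in finitely many charts, using Poincar\'e's inequality. Take $\delta=c\eps^{1/a}$. The second statement is proved in the same way, with cubes of side $c\eps\delta/\varkappa$.
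\end{proof}

\section{The domain and two semi-Fredholm theorems}\label{SecFred}

We begin with standard facts about cone operators; see \cite{Ko,Le,Sch}, and \cite[Proposition~3.6]{GM} for $(iii)$. We write $\Dom_{\wedge,\min}(y)$ for the minimal domain of $A_\wedge(y,\eta)$, which does not depend on $\eta$ \cite[Section~4]{GKM}.

\begin{proposition}\label{Cone}
Let $A$ be $w$-elliptic, and assume that there is no indicial root at $y$ with real part $\beta$. Write $A_\wedge=A_\wedge(y,\eta)$.
\begin{enumerate}[$(i)$]
\item If $v\in\K^{0,\beta}$ and $A_\wedge v\in\K^{0,\beta-m}$, then $v\in\K^{m,\beta}$ and
\[
\|v\|_{\K^{m,\beta}}\le C\bigl(\|A_\wedge v\|_{\K^{0,\beta-m}}+\|v\|_{\K^{0,\beta-m}}\bigr).
\]
\item The operator $A_\wedge:\K^{m,\beta}\to\K^{0,\beta-m}$ is Fredholm for $\eta\neq0$. If $E=F$, $\lambda\ne0$, and $\lambda$ is not an eigenvalue of $\wsym(A)$ anywhere on $\wT^*\M$, then $A_\wedge-\lambda$ is Fredholm for every $\eta$.
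\item An element $u$ of the maximal domain of $A_\wedge$ belongs to $\Dom_{\wedge,\min}(y)$ if and only if $\omega u\in x^{m-\eps}L^2_b$ for all $\eps>0$. If $m-1<\beta<m$ and there is no indicial root at $y$ in $\beta\le\re s<m$, this is equivalent to $\omega u\in x^\beta L^2_b$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{SemiFredholm}
Let $A\in x^{-m}\Diff^m_e(\M;E,F)$ be $w$-elliptic, and let a stationary boundary condition be given. Suppose that $A_\wedge(y,\eta)$ is injective on $\Dom_\wedge(y,\eta)$ for all $(y,\eta)\in T^*\Y\setminus0$. Then, for small $h$,
\[
\Dom=\Dom_{\max}\cap\bigl(x^\beta H^m_e+\Phi L^{-1}\W_h\bigr)\subset x^aH^m_e ,
\]
and $A_\Dom$ has finite-dimensional kernel and closed range.
\end{theorem}

In particular, $\Dom=\Dom_{\max}\cap x^\beta H^m_e$ if $V=0$. The next theorem, proved in Section~\ref{SecMin}, makes no assumption on the indicial roots.

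\begin{theorem}\label{MinSemiFredholm}
Let $A\in x^{-m}\Diff^m_e(\M;E,F)$ be $w$-elliptic. Suppose that $A_\wedge(y,\eta)$ is injective on $\Dom_{\wedge,\min}(y)$ for all $(y,\eta)\in T^*\Y\setminus0$. Then
\[
x^mH^m_e\subset\Dom_{\min}\subset x^{m-\eps}H^m_e\quad\text{for all }\eps>0,
\]
and $A_{\min}$ has finite-dimensional kernel and closed range.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{SemiFredholm}]
Fix a small $h$. Proposition~\ref{Global} below gives
\[
\dist(U,\Gamma_h\Nn_h)\le C\bigl(\|AJ_hU\|_{\F_h}+\|J_hU\|_{\F_h}\bigr),\qquad U\in\X_h .
\]
Let $u\in\Dom$, and let $u_k=J_hU_k\in\Core$ be an approximating sequence. Then $U_k$ converges in the quotient of $\X_h$ by the closure of $\Gamma_h\Nn_h$. Hence $u\in J_h\X_h$ and $\|u\|_{x^aH^m_e}\le C(\|Au\|+\|u\|)$. Conversely, $\Dom_{\max}\cap J_h\X_h\subset\Dom$ by \eqref{Bounded} and the density statement after it. By Lemma~\ref{FiniteRank}, the inclusion $\Dom\subset H$ is compact. This implies the last assertion.
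\end{proof}

\section{The resolvent family}\label{SecRes}

Let $E=F$, and let $\Lambda\ne\C$ be a closed sector or ray with vertex $0$. Powers and logarithms refer to a cut outside $\Lambda\setminus0$. Our main result is the following.

\begin{theorem}\label{Main}
Let $A\in x^{-m}\Diff^m_e(\M;E)$ satisfy
\begin{equation}\label{Interior}
\spec(\wsym(A))\cap\Lambda=\emptyset\quad\text{on }\wT^*\M\setminus0 .
\end{equation}
Let a stationary boundary condition be given such that
\begin{equation}\label{Normal}
A_\wedge(y,\eta)-\lambda:\Dom_\wedge(y,\eta)\to L^2_b(\Z^\wedge)
\end{equation}
is bijective for all $(y,\eta,\lambda)\in(T^*\Y\times\Lambda)\setminus0$. Then:
\begin{enumerate}[$(i)$]
\item For large $\lambda\in\Lambda$, the operator $A_\Dom-\lambda$ is invertible, and its inverse has norm $O(|\lambda|^{-1})$ in $H$.
\item The $k$th singular value of the resolvent is $O(k^{-m/d})$.
\item For every integer $\ell>d/m$ and every $\varphi\in C^\infty(\M;\End E)$, the expansion \eqref{Expansion} holds uniformly in $\Lambda$.
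\item The coefficients $\alpha_0,\dots,\alpha_n$ and all the $\alpha_j'$ are independent of the boundary condition.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{SecTrace}. If $\Lambda\supset\{|\arg\lambda|\ge\theta_0\}$ for some $\theta_0<\pi/2$, the usual contour integral turns \eqref{Expansion} into an expansion of $\Tr(\varphi e^{-tA_\Dom})$ in the terms $t^{(j-d)/m}$ and $t^{(j-q)/m}\log t$.

For the minimal extension we prove the following in Section~\ref{SecMin}. Here indicial roots may lie on the line $\re s=m$.

\begin{theorem}\label{MinResolvent}
Let $A$ satisfy \eqref{Interior}. Suppose that $A_\wedge(y,\eta)-\lambda:\Dom_{\wedge,\min}(y)\to L^2_b$ is bijective for all $(y,\eta,\lambda)\in(T^*\Y\times\Lambda)\setminus0$. Then $(i)$--$(iii)$ of Theorem~\ref{Main} hold for $A_{\min}$.
\end{theorem}

We give two situations in which the hypotheses of Theorem~\ref{Main} can be verified.

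\begin{corollary}\label{Friedrichs}
Let $m=2k$, and suppose that for some $c,C>0$,
\begin{equation}\label{Hardy}
\re\langle Au,u\rangle\ge c\|u\|^2_{x^kH^k_e}-C\|u\|^2,\qquad u\in C_c^\infty(\open\M;E).
\end{equation}
Then $(i)$--$(iii)$ hold for the Friedrichs extension of $A$, with $\Lambda=\{\re\lambda\le0\}$.
\end{corollary}

\begin{proof}
Oscillatory tests in the interior and continuity give $\re\wsym(A)(\xi)\ge c'|\xi|^m$, hence \eqref{Interior}. Next apply \eqref{Hardy} to $e^{i\varrho\eta\cdot y}\chi(\sqrt\varrho(y-y_0))v(\varrho x,z)$, with $\chi$ and $v$ test functions, and let $\varrho\to\infty$. This gives
\[
\re\langle A_\wedge(y_0,\eta)v,v\rangle\ge c'\sum_{j+l\le k}\bigl\|x^{-k}|x\eta|^lv\bigr\|^2_{H^j_b}.
\]
For $\eta=0$, the Mellin transform shows that $\re I_{y_0}(k+it)\ge c'$ for real $t$. So $V=0$, $\beta=k$ is a stationary boundary condition.

The form of $A_\wedge$ is also bounded by a multiple of the right side. Hence, for $\re\lambda\le0$ and $(\eta,\lambda)\neq0$, the modulus of $\langle(A_\wedge-\lambda)v,v\rangle$ dominates $\|v\|^2_{\K^{k,k}}$. The Lax--Milgram lemma and Proposition~\ref{Cone}$(i)$ show that \eqref{Normal} is bijective. Finally, by elliptic regularity \cite{Ma}, $\Dom=\Dom_{\max}\cap x^kH^m_e$ equals $\Dom_{\max}\cap x^kH^k_e$, which is the Friedrichs domain.
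\end{proof}

For instance, \eqref{Hardy} holds for $A=Q^\star Q$ whenever $Q$ has order $k$ and satisfies the hypotheses of the semi-Fredholm theorem of \cite{GKM}.

\begin{example}
Let $\partial\M=\Y\times\Z$, and let $A$ have positive principal symbol. Suppose that near the boundary
\[
x^{-1/2}Ax^{1/2}=-\partial_x^2+x^{-2}\bigl(B(y)-\tfrac14\bigr)+\Delta_\Y ,
\]
where $B(y)\ge0$ is a smooth family of selfadjoint Laplace type operators on $\Z$ with $1\notin\spec B(y)$. The indicial roots are $1\pm\nu$ with $\nu^2\in\spec B(y)$. Suppose the spectral bundle $V$ of $B$ for $[0,1)$ has a smooth, orthogonal, $B$-invariant splitting $V_0\oplus V_+\oplus V_-$ with $V_0=\ker B$. Let $\beta=2$, let $\Phi$ be the inclusion, and put $G=1$ on $V_0$ and $G=1\pm\sqrt B$ on $V_\pm$.

Then $P\Phi x^Gc=x^2\Delta_\Y\Phi x^Gc$, so (B3) holds. Separation of variables writes $A_\wedge(y,\eta)-|\eta|^2$, on $\Dom_\wedge$, as an orthogonal sum of Bessel operators. Each is diagonalized by a Hankel transform of order $\pm\nu>-1$, so the sum is selfadjoint and nonnegative. Theorem~\ref{Main} therefore applies to every $\Lambda$ disjoint from $(0,\infty)$. If $V_-\ne0$, this is not the Friedrichs extension. The eigenvalues of $B(y)$ may vary and cross.
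\end{example}

\section{Construction of the inverse}\label{SecInv}

We treat two cases together.
\begin{enumerate}
\item[(S)] Under the hypotheses of Theorem~\ref{SemiFredholm}, let $T_hu=(h^mAu,u)$, with target $\F_h\oplus\F_h$.
\item[(R)] Under the hypotheses of Theorem~\ref{Main}, let $T_h=h^mA-\mu$ with $\mu\in\Lambda$, $|\mu|=1$, and target $\F_h$.
\end{enumerate}
Put $\Pp_h=T_hJ_h$. Constants implied by $\lesssim$ are independent of $h$, $\mu$, and the base point. Fix a smooth $\vartheta\ge0$ with $\vartheta(t)=0$ for $t\le2$ and $\vartheta(t)=t$ for $t\ge4$.

\begin{proposition}\label{Model}
For every $y\in\Y$ and $U\in\X$ there is $g\in\Nn$ with
\[
\|U-\Gamma^yg\|\lesssim\|\Pp^yU\|,\qquad\|g\|\lesssim\|U\| .
\]
In case \textup{(R)}, $\Pp^y$ has a uniformly bounded right inverse. If $V=0$, the hypotheses at a single $y$ suffice for the conclusions at that $y$.
\end{proposition}

\begin{proof}
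We Fourier transform in $Y$ and write $G=G(y)$.

\emph{Step 1: the kernel of $J^y$.} For $w\in\W$ and almost every $\eta$,
\begin{equation}\label{Forward}
L^{-1}\hat w=X^Gc(\eta)-\int_0^X(X/X')^G\hat w(X')\,\frac{dX'}{X'},\qquad
c(\eta)=\int_0^1X^{-G}\hat w\,\frac{dX}X .
\end{equation}
Since $\re\spec G<\beta$, the integrals converge. By Young's inequality, the integral over $(0,X)$ defines a bounded operator on $X^\beta L^2_b$.

Suppose $J^yU=0$ with $U=(v,w)$, and put $g=L^{-1}w$. Then $c(\eta)=0$ by \eqref{Unique}, so $\|X^{-\beta}g\|\lesssim\|w\|_\W$. For $|\nu|=2m$, the operator $(X\partial_Y)^\nu L^{-1}$ is a Volterra operator of type $2m>\beta$, so $\|X^{-\beta}(X\partial_Y)^\nu g\|\lesssim\|w\|_\W$. Lower values of $|\nu|$ follow by Plancherel's theorem, and the $X\partial_X$-derivatives follow from $X\partial_Xg=Gg-w$. Thus
\begin{equation}\label{KerJ}
J^yU=0\implies U=\Gamma^yg\text{ with }\|g\|_\Nn\lesssim\|U\| .
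\end{equation}

\emph{Step 2: parameters of unit length.} Let $|\eta|^{2m}+|\lambda|^2=1$. Define $T(\eta,\lambda)u=(A_\wedge(y,\eta)u,\lambda u)$ with $\lambda\ge0$ in case (S), and $T(\eta,\lambda)=A_\wedge(y,\eta)-\lambda$ with $\lambda\in\Lambda$ in case (R). Consider
\begin{equation}\label{ConeOp}
\K^{m,\beta}\oplus V_y\ni(v,c)\longmapsto T(\eta,\lambda)\bigl(v+\omega\Phi_\wedge(y,\eta)X^Gc\bigr).
\end{equation}
By \eqref{FrozenFormal}, this is a norm-continuous family with values in $\K^{0,\beta-m}$ (two copies in case (S)). It has closed range by Proposition~\ref{Cone}$(i)$ and $(ii)$.

If $(v,c)$ is in the kernel, then $u=v+\omega\Phi_\wedge X^Gc$ lies in $\Dom_\wedge(y,\eta)$. So $u=0$ by hypothesis, and $(v,c)=0$ by \eqref{Unique}. Conversely, Proposition~\ref{Cone}$(i)$ shows that every element of $\Dom_\wedge(y,\eta)$ has the form $v+\omega\Phi_\wedge X^Gc$. In case (R) the range therefore contains the dense subspace $L^2_b$. By compactness, \eqref{ConeOp} is uniformly bounded below, and in case (R) it is uniformly invertible.

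\emph{Step 3: scaling.} Now let $\eta$ be arbitrary, and put
\[
\rho=(1+|\eta|^{2m})^{1/2m},\qquad t=\rho X,\qquad\theta(t)=\frac{1+t}{1+t/\rho}.
\]
Let $\|\cdot\|_{k,b,\eta}$ be the norm on $\Z^\wedge$ whose $L^2(d\eta)$-norm is the norm of $\Hs^{k,b}$. We have
\[
\frac X{1+X}=\frac\theta\rho\,\frac t{1+t},\qquad\frac1{1+X}=\frac\theta{1+t},\qquad1+\frac{X|\eta|}{1+X}\asymp\theta .
\]
Hence, uniformly in $\eta$,
\[
\|v\|_{k,b,\eta}\asymp\rho^b\|\theta^{k-b}v\|_{\K^{k,b}},
\]
where the right side is computed in the variable $t$. For both $(k,b)=(m,\beta)$ and $(k,b)=(0,\beta-m)$, the weight is $\theta^{m-\beta}$.

Replace $\theta$ by $\tilde\theta(t)=\theta(t_0+\vartheta(t))$. For fixed $t_0\ge4$, the two weights are comparable uniformly in $\rho$. Moreover, $\tilde\theta$ is constant for $t\le2$, and all derivatives of $\log\tilde\theta$ are $O(1/t_0)$. Conjugation with $\tilde\theta^{m-\beta}$ thus changes \eqref{ConeOp} by $O(1/t_0)$. We fix $t_0$ so large that the conclusions of Step 2 persist.

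In the variable $t$, the Fourier transform $T^y(\eta)$ of $T^y$ is $\rho^mT(\eta/\rho,\mu/\rho^m)$, with $\mu=1$ in case (S). We conclude that
\begin{equation}\label{Fiber}
\|v\|_{m,\beta,\eta}+\rho^\beta|c|\lesssim
\bigl\|T^y(\eta)\bigl(v+\Phi_\wedge(y,\eta)\,\omega(\rho X)(\rho X)^Gc\bigr)\bigr\|_{0,\beta-m,\eta}.
\end{equation}
In case (R), the operator in \eqref{Fiber} is also surjective.

\emph{Step 4: conclusion.} To measurable functions $v'(\eta)$, $c'(\eta)$ we associate $U'=(v',w')$ with $\hat w'=L\bigl(\omega(\rho X)(\rho X)^Gc'\bigr)$. This $\hat w'$ is supported in $\frac12\le\rho X\le1$. Therefore $\|w'\|_\W\lesssim\|\rho^\beta c'\|_{L^2(d\eta)}$, and \eqref{Fiber} gives $\|U'\|\lesssim\|\Pp^yU'\|$. In case (R), solving for $(v',c')$ at each $\eta$ gives the right inverse.

Given any $U\in\X$, formula \eqref{Forward} shows that the Fourier transform of $J^yU$ has, for almost every $\eta$, the form appearing in \eqref{Fiber}, with $c'=\rho^{-G}c(\eta)$ and some $v'\in\K^{m,\beta}$. The associated $U'$ satisfies $J^yU'=J^yU$ and $\|U'\|\lesssim\|\Pp^yU\|$. Now apply \eqref{KerJ} to $U-U'$.
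\end{proof}

\begin{proposition}\label{Global}
For small $h$ and all $U\in\X_h$,
\[
\dist(U,\Gamma_h\Nn_h)\lesssim\|\Pp_hU\| .
\]
In case \textup{(R)}, $\Pp_h$ is surjective.
\end{proposition}

\begin{proof}
Let $h\ll\eps\ll1$. Take a partition of unity $\{\chi_i\}_{i\ge0}$ with $\chi_0=1-\omega(x/\eps)$. For $i\geq1$, let $\chi_i$ be $\omega(x/\eps)$ times a function of $y$ supported within distance $\eps$ of a point $y_i$. Take similar cutoffs $\tilde\chi_i$ equal to $1$ on $\supp\chi_i$. We arrange that the supports have bounded overlap and that derivatives of order $j$ are $O(\eps^{-j})$.

All cutoffs are independent of $x$ for $x\le h$, where the Volterra operators act. Their commutators with $\Pp_h$, $\Gamma_h$, and the frozen operators are therefore $O(h/\eps)$. For $i\ge1$, on sections supported in $\supp\tilde\chi_i$, the differences $\Pp_h-\Pp^{y_i}$ and $\Gamma_h-\Gamma^{y_i}$ are $O(\eps)$.

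For $i\ge1$, apply Proposition~\ref{Model} to $\chi_iU$, obtaining $g_i$. Since
\[
\chi_iU-\Gamma_h\tilde\chi_ig_i=\tilde\chi_i(\chi_iU-\Gamma^{y_i}g_i)+(\tilde\chi_i\Gamma^{y_i}-\Gamma_h\tilde\chi_i)g_i,
\]
we get
\[
\|\chi_iU-\Gamma_h\tilde\chi_ig_i\|\lesssim\|\chi_i\Pp_hU\|+(\eps+h/\eps)\|\tilde\chi_iU\| .
\]
The piece $\chi_0U$ has no $\W_h$-component, and the interior elliptic estimate with parameter bounds it by $C_\eps(\|\Pp_hU\|+h\|U\|)$. Summing squares with bounded overlap gives
\[
\dist(U,\Gamma_h\Nn_h)\le C_\eps\|\Pp_hU\|+(C\eps+C_\eps h)\|U\| .
\]
Fix $\eps$, and then take $h$ so small that the last factor is at most $\frac12$. Replace $U$ by $U-\Gamma_hg$ and take the infimum over $g$. Since $\Pp_h\Gamma_h=0$, the estimate follows.

In case (R), let $Q_i$ be the right inverse of $\Pp^{y_i}$ for $i\ge1$, and let $Q_0$ be an interior parametrix with parameter. The same bounds give
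\[
\Bigl\|\Pp_h\sum_i\tilde\chi_iQ_i\chi_i-1\Bigr\|\le C\eps+C_\eps h<1 ,
\]
so $\Pp_h$ is surjective.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{SecTrace}

\subsection*{The resolvent and its singular values}
By Proposition~\ref{Global} and \eqref{Bounded}, the rule $R_h\Pp_hU=J_hU$ defines uniformly bounded operators
\begin{equation}\label{Rh}
R_h:\F_h\to\Hs_h^{m,a}\subset H .
\end{equation}
If $f\in H$, then $h^mAR_hf=f+\mu R_hf\in H$, so $R_hf\in\Dom$ by Theorem~\ref{SemiFredholm}. The same theorem gives $\Dom\subset J_h\X_h$. Hence $(A_\Dom-\lambda)^{-1}=h^mR_h|_H$ for $\lambda=\mu h^{-m}$, which proves $(i)$.

By \eqref{Rh} and Lemma~\ref{FiniteRank}, we can write $R_h=R'+R''$ on $H$, where $R'$ has rank $O(h^{-d})$ and $\|R''\|\le\frac12$. For $u\in\Dom$ we have $(1+\mu R_h)u=h^mR_hAu$, so
\[
u=-\mu(1+\mu R'')^{-1}R'u+h^m(1+\mu R'')^{-1}R_hAu .
\]
Thus the inclusion $\Dom\subset H$ is within $O(h^m)$ of an operator of rank $O(h^{-d})$. Its $k$th singular value is therefore $O(k^{-m/d})$, which proves $(ii)$. Since $R_h:H\to\Dom$ has norm $O(h^{-m})$, we also get the Schatten bounds
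\begin{equation}\label{Schatten}
\|R_h^\ell\|_p\lesssim h^{-m\ell},\qquad\frac d{m\ell}<p\le1 .
\end{equation}

\subsection*{A criterion for expansions}
The following lemma is a variant of Campanato's argument \cite{Ca}.

\begin{lemma}\label{Campanato}
Let $K>0$ not be an integer. Suppose that for each small $\tau$, the function $f$ is within $C\tau^K$ on $[\tau,4\tau]$ of a polynomial of degree at most $D$. Then $f(h)=\sum_{k<K}f_kh^k+O(h^K)$ as $h\to0$, uniformly for families with common bounds.
\end{lemma}

\begin{proof}
Let $p_i$ be the polynomial for $\tau_i=2^{-i}$. Then $p_i-p_{i+1}=O(\tau_i^K)$ on $[\tau_i,2\tau_i]$, so its $k$th coefficient is $O(\tau_i^{K-k})$. For $k<K$, the $k$th coefficient of $p_i$ converges to some $f_k$ with error $O(\tau_i^{K-k})$. For $k>K$, it is itself $O(\tau_i^{K-k})$. Evaluating on $[\tau_i,4\tau_i]$ proves the claim.
\end{proof}

If $\varphi$ is supported in the interior, the standard parametrix with parameter \cite{Sh} and \eqref{Schatten} give $\Tr(\varphi R_h^\ell)\sim\sum a_jh^{j-d}$, with coefficients independent of the boundary condition. So we may assume that $\varphi$ is supported in $x<r_0/2$, over a small part of a chart of $\Y$, where $r_0$ is small.

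Let $h\in[\tau,4\tau]$ and $r=\tau^{-1/2}h$. With $\psi(t)=-t\omega'(t)$ we have
\begin{equation}\label{Split}
\Tr(\varphi R_h^\ell)=\Tr\bigl(\omega(x/r)\varphi R_h^\ell\bigr)+\int_r^{r_0}\Tr\bigl(\varphi R_h^\ell\psi(x/r')\bigr)\frac{dr'}{r'} .
\end{equation}
Fix $\psi_1\in C_c^\infty(\{|Y|<1\})$ with $\int\psi_1=1$. Below, $N$ is a large integer, and exponents denoted by $C$ do not depend on $N$.

\subsection*{The outer expansion}
For $r\le r'\le r_0$, insert $1=r'^{-q}\int\psi_1((y-y_0)/r')\,dy_0$ into the last trace in \eqref{Split}. Rescale as in \eqref{Rescale}, but by $r'$, and put $s=h/r'\le\tau^{1/2}$. Then
\[
T_h=s^mX^{-m}\sum a_{j\nu}(r'X,y_0+r'Y)(X\partial_X)^j(X\partial_Y)^\nu-\mu .
\]
Near the fixed compact set $\supp\psi(X)\psi_1(Y)$, this operator is elliptic with parameter $1/s$ by \eqref{Interior}. Its coefficients are smooth in $(r',y_0)$, including at $r'=0$.

The standard construction \cite{Sh} gives an operator $B$ of order $-m\ell$, with kernel compactly supported in the interior, such that $T_h^\ell B=\psi\psi_1+O(s^N)$ in operator norm and
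\[
\Tr(\varphi B)=\sum_{j<N}s^{j-d}F_j(r',y_0,\mu)+O(s^{N-d}).
\]
The $F_j$ are smooth up to $r'=0$. Since $B$ maps into the domain of $A_\Dom^\ell$, the bound \eqref{Schatten} shows that $R_h^\ell\psi\psi_1-B$ has trace norm $O(h^{-m\ell}s^N)$. Integrating in $y_0$, we obtain
\[
\Tr\bigl(\varphi R_h^\ell\psi(x/r')\bigr)=\sum_{j<N}h^{j-d}r'^{\,n+1-j}F_j(r',\mu)+O(\tau^{N/2-C}),
\]
with $F_j$ smooth on $[0,r_0]$. By Taylor's formula, for $j<N$,
\[
\int_r^{r_0}r'^{\,n-j}F_j\,dr'=a_j-b_j\log r+\sum_{k<N}e_{jk}r^{n+1-j+k}+O(r^{n+1-j+N}),
\]
where $b_j=0$ for $j\le n$, and $e_{jk}=0$ if $k=j-n-1$. Now substitute $r=\tau^{-1/2}h$. The terms $h^{j-d}r^{n+1-j+k}$ become constant multiples of $h^{k-q}$. Hence the integral in \eqref{Split} equals
\begin{equation}\label{Outer}
\sum_{j<N}h^{j-d}(a_j-b_j\log h)+h^{-q}p_\tau(h)+O(\tau^{N/2-C}),
\end{equation}
where $p_\tau$ is a polynomial of degree less than $N$. The numbers $a_j$ and $b_j$ depend neither on $\tau$ nor on the boundary condition.

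\subsection*{The inner expansion}
We now rescale by $h$. The first term on the right of \eqref{Split} is $h^{-q}\int\Tr(\zeta\varphi R_h^\ell)\,dy_0$, where $\zeta=\omega(\tau^{1/2}X)\psi_1(Y)$. The function $\zeta$ is independent of $h$ and is supported in
\[
\Sigma=\{X\le\tau^{-1/2},\ |Y|\le1\}.
\]
Let $B_h$ be the compression of $\zeta\varphi R_h^\ell$ to $L^2_b(\Sigma)$. It has the same trace.

\begin{lemma}\label{Inner}
There are operators $B^{(k)}$ on $L^2_b(\Sigma)$, independent of $h\in[\tau,4\tau]$, such that $\|B_h-\sum_{k<N}h^kB^{(k)}\|\le C_N\tau^{N/2}$, uniformly in $y_0$ and $\mu$.
\end{lemma}

\begin{proof}
Let $\Theta=(t_0^2+\vartheta(X)^2+|Y|^2)^{1/2}$. For $0\le p\le N$, conjugation with $\Theta^p$ changes $\Pp^{y_0}$ by $O(1/t_0)$. Fix $t_0$ large. By Proposition~\ref{Model}, each $\Pp^{y_0}:\Theta^{-p}\X\to\Theta^{-p}\F$ then has a uniformly bounded right inverse.

Taylor expansion of the coefficients and Volterra kernels at $h=0$ gives formal series $\Pp_h\sim\sum h^i\Pp^{(i)}$ and $J_h\sim\sum h^iJ^{(i)}$, with $\Pp^{(0)}=\Pp^{y_0}$. The $i$th terms lose a factor $\Theta^i$. In the chart, the remainder after $i$ terms is $O(h^i)$ and loses the same factor.

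Given $f_k\in\Theta^{k-N}L^2_b$ for $0\le k<N$, solve successively
\[
\Pp^{(0)}U_k=f_k-\sum_{i=1}^k\Pp^{(i)}U_{k-i},\qquad U_k\in\Theta^{k-N}\X,
\]
and put $u_k=\sum_{i\le k}J^{(i)}U_{k-i}\in\Theta^{k-N}L^2_b$. The map $(f_k)\mapsto(u_k)$ is linear, bounded, and independent of $h$.

Let $\chi=\omega(x/r_0)\,\omega(|y-y_0|/r_0)$. Its commutators with $\Pp_h$ and $J_h$ are supported where $\Theta\gtrsim1/h$, so they contribute $O(h^{N-k})$ on $U_k$. With $U=\chi\sum h^kU_k\in\X_h$ we therefore have
\[
\Pp_hU=\chi\sum h^kf_k+O(h^N)\text{ in }\F,\qquad
J_hU=\chi\sum h^ku_k+O(h^N)\text{ in }L^2_b .
\]
By \eqref{Rh}, in the rescaled $L^2_b$-norm on $\M$,
\[
\Bigl\|R_h\chi\sum h^kf_k-\chi\sum h^ku_k\Bigr\|\le C_Nh^N\sum\|\Theta^{N-k}f_k\| .
\]
The $u_k$ lie in the same spaces as the $f_k$, so this step can be repeated $\ell$ times. Start with $f_0=f\in L^2_b(\Sigma)$ and $f_k=0$ for $k>0$. Finally, multiply by $\zeta$ and by the Taylor expansion of $\varphi$. Since $\chi=1$ on $\Sigma$ and $\|\Theta^Nf\|\le C_N\tau^{-N/2}\|f\|$, the lemma follows.
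\end{proof}

To pass to traces, fix $K$ and some $p<1$ as in \eqref{Schatten}. By \eqref{Rh}, $B_h$ is uniformly bounded into $\Hs^{1,a}$. Lemma~\ref{FiniteRank}, with $\eps=\tau^M$, gives a projection $\Pi$ independent of $h$, of rank $O(\tau^{-C(M+1)})$, with $\|(1-\Pi)B_h\|\lesssim\tau^M$. Hence
\[
\|(1-\Pi)B_h\|_1\le\|(1-\Pi)B_h\|^{1-p}\|B_h\|_p^p\lesssim\tau^{M(1-p)-m\ell}.
\]
On the other hand, Lemma~\ref{Inner} gives
\[
\Bigl|\Tr(\Pi B_h)-\sum_{k<N}h^k\Tr(\Pi B^{(k)})\Bigr|\lesssim\tau^{N/2-C(M+1)}.
\]
Choose first $M$ and then $N$ large. Then $\Tr B_h$ is within $O(\tau^K)$ on $[\tau,4\tau]$ of a polynomial of degree less than $N$. We may take this polynomial to be the Lagrange interpolant of $\Tr B_h$ at $N$ equally spaced points, which is continuous in $y_0$. So the same property holds for $\int\Tr B_h\,dy_0$.

\subsection*{Matching}
By the last statement, \eqref{Split}, and \eqref{Outer}, the function
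\[
f(h)=h^q\Bigl(\Tr(\varphi R_h^\ell)-\sum_{j<N}h^{j-d}(a_j-b_j\log h)\Bigr)
\]
satisfies the hypothesis of Lemma~\ref{Campanato} when $N$ is large. As $K$ is arbitrary, we obtain, uniformly in $\mu$,
\[
\Tr(\varphi R_h^\ell)\sim\sum_{j\ge0}a_j(\mu)h^{j-d}-\sum_{j>n}b_j(\mu)h^{j-d}\log h+\sum_{k\ge0}f_k(\mu)h^{k-q}.
\]
Only the $f_k$ depend on the boundary condition. Multiplying by $h^{m\ell}$ gives an expansion of $t(\lambda)=\Tr(\varphi(A_\Dom-\lambda)^{-\ell})$ in homogeneous functions of $\lambda$, some multiplied by $\log|\lambda|$.

If $\Lambda$ is a ray, this is \eqref{Expansion}. Otherwise, note that the leading homogeneous function, say of degree $e$, is the locally uniform limit of $\varrho^{-e}t(\varrho\lambda)$, or of $\varrho^{-e}t(\varrho\lambda)/\log\varrho$, as $\varrho\to\infty$. It is thus holomorphic, hence a multiple of $\lambda^e$. Subtracting the corresponding multiple of $\lambda^e$ or $\lambda^e\log\lambda$ and continuing inductively gives $(iii)$ and $(iv)$. \qed

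\section{The minimal extension}\label{SecMin}

In this section $V=0$. Suppose that there is no indicial root at $y_0$ in the strip $\beta\le\re s<m$, where $m-1<\beta<m$. Then $\Dom_\wedge(y_0,\eta)=\Dom_{\wedge,\min}(y_0)$ by Proposition~\ref{Cone}$(iii)$. If $A_\wedge(y_0,\eta)$ is injective on this space for $\eta\ne0$, case (S) of Proposition~\ref{Model} applies at $y_0$. Taking $h=1$ and absorbing the difference between $A$ and the frozen operator, we get
\begin{equation}\label{Local}
\|v\|_{x^\beta H^m_e}\le C\bigl(\|Av\|_{x^{\beta-m}L^2_b}+\|v\|_{x^{\beta-m}L^2_b}\bigr)
\end{equation}
for all $v\in x^\beta H^m_e$ supported close enough to the fiber over $y_0$. We will also use that $[A,\chi]\in x^{1-m}\Diff_e^{m-1}$ for smooth functions $\chi=\chi(x,y)$.

\begin{proof}[Proof of Theorem~\ref{MinSemiFredholm}]
Let $0<\eps<1$. At each $y_0$, only finitely many roots lie in $m-1\le\re s\le m$. So \eqref{Local} holds near $y_0$ for some $\beta\in(m-\eps,m)$, depending on $y_0$. A finite partition of unity and the interior estimate give
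\[
\|u\|_{x^{m-\eps}H^m_e}\le C\bigl(\|Au\|+\|u\|_{x^{m-1}H_e^{m-1}}\bigr),\qquad u\in C_c^\infty(\open\M;E).
\]
The inclusion $x^{m-\eps}H^m_e\subset x^{m-1}H^{m-1}_e$ is compact. By Ehrling's lemma, the last norm may be replaced by $\|u\|$. Thus $\Dom_{\min}\subset x^{m-\eps}H^m_e$, and $\Dom_{\min}$ embeds compactly in $H$. The inclusion $x^mH^m_e\subset\Dom_{\min}$ follows from the density of $C_c^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MinResolvent}]
\emph{Step 1: a gap in the boundary spectrum.} Fix $y_0$, and choose $\beta\in(m-1,m)$ such that there is no root at $y_0$ in $\beta\le\re s<m$. By Step 2 of the proof of Proposition~\ref{Model},
\[
A_\wedge(y,\eta)-\lambda:\K^{m,\beta}\to\K^{0,\beta-m}
\]
is invertible for $y=y_0$ and parameters of unit length. It remains so for $y$ near $y_0$, and the line $\re s=\beta$ remains free of roots.

Suppose that $I_y(s)\phi=0$ for such a $y$, with $\phi\ne0$ and $\beta<\re s<m$. Then $u=\omega x^s\phi\in\K^{m,\beta}$ and $(A_\wedge-\lambda)u\in L^2_b$. By hypothesis, some element of $\Dom_{\wedge,\min}(y)\subset\K^{m,\beta}$ has the same image. It must equal $u$, contradicting Proposition~\ref{Cone}$(iii)$.

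By compactness, there is thus one $\beta\in(m-1,m)$ such that the strip $\beta\le\re s<m$ is free of roots for all $y$. Theorem~\ref{Main} applies to
\[
\Dom=\Dom_{\max}\cap x^\beta H^m_e\supset\Dom_{\min}.
\]
It remains to show that $\Dom=\Dom_{\min}$. For a fixed large $\lambda\in\Lambda$, the elements $u=(A_\Dom-\lambda)^{-1}f$ with $f\in C_c^\infty(\open\M;E)$ are dense in $\Dom$. So it suffices to prove that $v=\chi u\in\Dom_{\min}$, where $\chi=\chi(x,y)$ has small support near the fiber over some $y_0$.

\emph{Step 2: tangential regularity.} We have $Av=\chi f+\lambda v+[A,\chi]u$. Since $u\in x^\beta H^m_e$, it follows that $Av\in H$ and $\partial_yAv\in x^{\beta-m}L^2_b$. Applying \eqref{Local} to difference quotients in $y$ gives $\partial_yv\in x^\beta H^m_e$. Put
\[
|||v|||=\|v\|_{x^\beta H^m_e}+\|\partial_yv\|_{x^\beta H^m_e},\qquad P_0=I_y(x\partial_x).
\]
Every term of $P-P_0$ contains a factor $x$ or $x\partial_y$, and $\beta+1>m$. Hence
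\begin{equation}\label{Tangential}
\|(P-P_0)v\|_{x^mL^2_b}\le C|||v||| .
\end{equation}
In particular, $g=P_0v\in x^mL^2_b$.

\emph{Step 3: moving the roots off the line.} Surround each root at $y_0$ on the line $\re s=m$ by a small disc contained in $\re s>(\beta+m)/2$. For $y$ near $y_0$, all roots in $\beta\le\re s\le m$ lie in these discs. In each disc, a Schur complement reduces the inversion of $I_y(s)$ to that of a finite matrix, holomorphic in $s$ and smooth in $y$.

Let $p(y,s)$ be the monic polynomial in $s$ whose zeros, with multiplicity, are those of the determinants of these matrices in the discs. Its coefficients are smooth in $y$ by the argument principle. The family $p(y,s)I_y(s)^{-1}$ is holomorphic in $s$ near the strip $\beta\le\re s\le m$, and continuous in $(y,s)$. By Step 1, the zeros of $p$ satisfy $\re s\ge m$.

For small $\delta>0$ put
\[
b_\delta(y,s)=\frac{p(y,s)}{p(y,s-\delta)},\qquad v_\delta=b_\delta(y,x\partial_x)v ,
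\]
where $b_\delta(y,x\partial_x)$ is the Mellin multiplier on the line $\re s=\beta$. On $\re s\le m$, the function $b_\delta$ is holomorphic and $|b_\delta|\le1$. For each $y$, $b_\delta\to1$ almost everywhere on $\re s=m$ as $\delta\to0$.

By residues, $b_\delta(y,x\partial_x)-1$ is a Volterra operator of order $0$ with kernel
\[
-\frac1{2\pi i}\oint t^s\bigl(b_\delta(y,s)-1\bigr)\,ds ,
\]
integrated over the boundaries of the discs. This kernel and its $y$-derivatives are $O(\delta\,t^{(\beta+m)/2})$. Thus $|||v_\delta-v|||\to0$ by \eqref{VolterraBound}. Also, $P_0v_\delta=b_\delta(y,x\partial_x)g\to g$ in $x^mL^2_b$, by Plancherel's theorem and dominated convergence. Applying \eqref{Tangential} to $v_\delta-v$, we see that $v_\delta\to v$ in the graph norm of $A$.

Finally, the Mellin transform of $v_\delta$ is $b_\delta I_y(s)^{-1}$ applied to that of $g$. For fixed $\delta$, the family $b_\delta I_y(s)^{-1}$ is holomorphic on $\beta\le\re s\le m$. By ellipticity with parameter $\operatorname{Im}s$, it is uniformly bounded there from $L^2(\Z)$ to $H^m(\Z)$ with its parameter-dependent norm. Shifting the contour to $\re s=m$ shows that all derivatives of $v_\delta$ of order at most $m$ in $x\partial_x$ and $\partial_z$ lie in $x^mL^2_b$. The edge derivatives that involve $x\partial_y$ lie in $x^{\beta+1}L^2_b$, because $|||v_\delta|||<\infty$. Hence $v_\delta\in x^mH^m_e\subset\Dom_{\min}$, and so $v\in\Dom_{\min}$.
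\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} M.~S. Agranovich and M.~I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys \textbf{19} (1964).

\bibitem{AG} P.~Albin and J.~Gell-Redman, \emph{The index formula for families of Dirac type operators on pseudomanifolds}, arXiv:1712.08513.

\bibitem{BS} J.~Br\"uning and R.~Seeley, \emph{The expansion of the resolvent near a singular stratum of conical type}, J. Funct. Anal. \textbf{95} (1991), 255--290.

\bibitem{Ca} S.~Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 137--160.

\bibitem{GKM} J.~B. Gil, T.~Krainer, and G.~A. Mendoza, \emph{On the closure of elliptic wedge operators}, J. Geom. Anal. \textbf{23} (2013); arXiv:1007.2397.

\bibitem{GKM2} \bysame, \emph{Trace expansions for elliptic cone operators with stationary domains}, Trans. Amer. Math. Soc. \textbf{362} (2010); arXiv:0811.3776.

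\bibitem{GKM3} \bysame, \emph{Dynamics on Grassmannians and resolvents of cone operators}, Anal. PDE \textbf{4} (2011).

\bibitem{GM} J.~B. Gil and G.~A. Mendoza, \emph{Adjoints of elliptic cone operators}, Amer. J. Math. \textbf{125} (2003), 357--408.

\bibitem{HLV} L.~Hartmann, M.~Lesch, and B.~Vertman, \emph{Resolvent trace asymptotics on stratified spaces}, Pure Appl. Anal. \textbf{3} (2021), 75--108.

\bibitem{Ko} V.~A. Kondrat'ev, \emph{Boundary problems for elliptic equations in domains with conical or angular points}, Trans. Moscow Math. Soc. \textbf{16} (1967), 227--313.

\bibitem{KM1} T.~Krainer and G.~A. Mendoza, \emph{The kernel bundle of a holomorphic Fredholm family}, Comm. Partial Differential Equations \textbf{38} (2013).

\bibitem{KM2} \bysame, \emph{Boundary value problems for first order elliptic wedge operators}, Amer. J. Math. \textbf{138} (2016); arXiv:1307.2398.

\bibitem{KM3} \bysame, \emph{The Friedrichs extension for elliptic wedge operators of second order}, arXiv:1509.01842.

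\bibitem{Le} M.~Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic methods}, Teubner, 1997.

\bibitem{Ma} R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

\bibitem{MV1} R.~Mazzeo and B.~Vertman, \emph{Analytic torsion on manifolds with edges}, Adv. Math. \textbf{231} (2012); arXiv:1103.0448.

\bibitem{MV2} \bysame, \emph{Elliptic theory of differential edge operators, II: Boundary value problems}, Indiana Univ. Math. J. \textbf{63} (2014).

\bibitem{Sch} B.-W. Schulze, \emph{Pseudo-differential operators on manifolds with singularities}, North-Holland, 1991.

\bibitem{Sh} M.~A. Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

\bibitem{Ve} B.~Vertman, \emph{Heat-trace asymptotics for edge Laplacians with algebraic boundary conditions}, arXiv:1301.7290.

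\end{thebibliography}
\end{document}
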